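\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\G}{{\cal G}}

\begin{document}

\begin{center}
{\Large \bf Vertices of infinite order in random caterpillars\\[2mm] with arbitrary weights}

\bigskip
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip
\noindent {\bf Abstract.} We classify the thermodynamic limits of the random caterpillar model without any regularity assumption on the weights. On the critical line the measures always converge along a set of volumes of density one. In the subcritical phase we determine exactly which limits are possible along such a set. The number of vertices of infinite order can have any distribution on $\{1,2,\ldots,\infty\}$, and an infinite spine can coexist with such vertices, even for weights within an arbitrarily slowly growing factor of a power law. We also describe all subsequential limits and find the spectral dimension for arbitrary subcritical weights.

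\section{Introduction}

Random trees with a local action are among the simplest systems that exhibit condensation \cite{bbj}. When the weights of high orders decay slowly and leaves are sufficiently favoured, a vertex of infinite order forms in the thermodynamic limit. Jonsson and Stef\'ansson \cite{JS} proved this for caterpillars, which are trees consisting of a path, the spine, and leaves attached to it. They gave a vertex of order $n\geq2$ the weight $w_n=n^{-\beta}$ and showed that, if $w_1$ exceeds a critical value $w_c$, the limit has a finite spine and exactly one vertex of infinite order. They left open what happens for arbitrary weights with $w_1>w_c$ and on the critical line $w_1=w_c$.

Both questions are now well understood for regular weights. The model is equivalent to a renewal process conditioned to visit a distant point \cite{giacomin,godreche}, and it is a special case of a Gibbs partition. The conclusion of \cite{JS} extends to subexponential weights by the work of Chover, Ney and Wainger \cite{CNW} and Stufler \cite{S1}. Critical regimes with regularly varying weights are treated in \cite{giacomin,S2,BS}. For simply generated trees, Janson \cite{janson} removed all regularity assumptions from the limit theorem of \cite{JS2}. The topology in his theorem sees only the first finitely many children of each vertex, so its analogue here would not describe the spine beyond the first infinite vertex. Irregular weights are known to produce exceptional behaviour along subsequences, both for balls in boxes \cite[Section 19]{janson} and for renewal sequences (see \cite[Section 8]{aaronson}). A dependence on the subsequence also occurs for periodic polymers \cite{CGZ}. We know of no classification of the limits.

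Here we give one for arbitrary weights. The main result, Theorem 4, concerns limits along sets of volumes of density one. In the subcritical phase such a limit is determined, through an explicit formula, by the distribution $\pi$ of the number of infinite vertices. The measure of \cite{JS} is the case $\pi=\delta_1$. Conversely, every distribution $\pi$ on $\{1,2,\ldots,\infty\}$ occurs, for weights with $w_n=n^{-\beta+o(1)}$ and $w_{n+1}/w_n\to1$. In particular there is a phase with an infinite spine on which infinite vertices have positive density. These new phases describe almost every volume, and not just a sparse sequence.

Section 2 fixes the notation. In Section 3 we find all subsequential limits, and show that a power law with independent random factors has every one of them as a limit point. Section 4 treats the critical line. Section 5 contains the main theorem, a sharp bound of two infinite vertices for monotone weights $n^{-\beta+o(1)}$, explicit weights with any given number of macroscopic vertices, and the spectral dimension. Section 6 discusses the scope of the results. The weights required for the main theorem are constructed in the appendix.

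\section{The model}

A caterpillar of length $\ell$ is a path $r_1,s_1,\ldots,s_{\ell-1},r_2$, rooted at $r_1$, with leaves attached to the left and right of the vertices $s_i$. Its weight is the product of $w_{\sigma(v)}$ over all vertices $v\neq r_1,r_2$, where $\sigma(v)$ is the order of $v$. We assume $w_n\geq0$, $w_1>0$, and that $g(z)=\sum_{n\geq0}w_{n+1}z^n$ has a nonzero radius of convergence. The generic phase is settled in \cite{JS}. Outside it, the weights can be scaled so that the radius is $1$, and then $w_1\geq w_c=g'(1)$. We assume this throughout and put
\begin{equation}
f_n=\frac{nw_{n+1}}{w_1},\qquad F(s)=\sum_{n\geq1}f_ns^n,\qquad q=F(1)=\frac{w_c}{w_1}\leq1 .
\end{equation}
The critical line is $q=1$ and the subcritical phase is $q<1$.

We encode a caterpillar by the word $x$ with letters $x_i=\sigma(s_i)-1$. It has $N+1$ edges when the letters sum to $N$, and the caterpillars with this word have total weight $w_1^N\prod_if_{x_i}$. We assume that $\{n:f_n>0\}$ has greatest common divisor $1$; otherwise one divides $N$ and all letters by that divisor.

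Let $\Omega$ be the set of finite and infinite words with letters in $\{1,2,\ldots,\infty\}$. We pad finite words with zeros and use the metric
\[
d(x,y)=\sum_{i\geq1}2^{-i}\left|(1+x_i)^{-1}-(1+y_i)^{-1}\right| .
\]
The space $\Omega$ is compact, and on finite words its topology is that of \cite{JS}. For a signed measure $m$ let $\|m\|$ be the supremum of $|\int\varphi\,dm|$ over $1$-Lipschitz functions with $|\varphi|\leq1$. This norm metrizes weak convergence of probability measures, and equals the total mass if $m\geq0$.

A finite word has {\it type} $(j,k)$ if it has $j$ infinite letters and its finite letters sum to $k$. Its weight $f(x)$ is the product of $f_{x_i}$ over the finite letters. Let $m_{j,k}$ give mass $f(x)$ to each word of type $(j,k)$, and put
\[
u_k=\|m_{0,k}\|,\qquad S=\{k\geq0:u_k>0\},\qquad \mu_{j,k}=\frac{m_{j,k}}{\|m_{j,k}\|}\quad(k\in S).
\]
The finite volume measure on caterpillars with $N+1$ edges is $\nu_N=\mu_{0,N}$. Since $u$ is a renewal sequence, $u_Nu_k\leq u_{N+k}\leq1$, and $S$ contains all large integers. Fekete's lemma and $\limsup f_N^{1/N}=1$ give
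\begin{equation}\label{fekete}
\log u_N=o(N).
\end{equation}

For $0\leq s\leq1$ let $\lambda_s$ be the law of an infinite word with independent letters, each equal to $n$ with probability $f_ns^n$ and to $\infty$ with probability $1-F(s)$. For $q<1$ define
\begin{equation}\label{gamma}
\Gamma_j=\sum_km_{j,k},\qquad \gamma_j=(1-q)^{j+1}\Gamma_j,\qquad\gamma_\infty=\lambda_1,\qquad \gamma_\pi=\sum_{1\leq j\leq\infty}\pi_j\gamma_j ,
\end{equation}
where $\pi$ is a probability distribution on $\{1,2,\ldots,\infty\}$. Thus $\gamma_j$ is the law of a $\lambda_1$-word stopped just before its $(j+1)$-st infinite letter. Under $\gamma_j$ the spine has length $\ell$ with probability
\begin{equation}\label{length}
\binom{\ell-1}{j}(1-q)^{j+1}q^{\ell-1-j}.
\end{equation}
Given $\ell$, the $j$ infinite vertices are placed uniformly, and the other orders are independent with distribution $(n-1)w_n/w_c$. The limit found in \cite{JS} is $\gamma_1$.

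A sequence {\it converges in density} if it converges along a set of integers of natural density one. For bounded sequences this is equivalent to the Ces\`aro means of the distances to the limit tending to zero. Countably many such convergences hold along a common set of density one.

To compare weights with a power law we fix $\beta>2$ and write
\begin{equation}\label{L}
a=\beta-1,\qquad w_{n+1}=(n+1)^{-\beta}L_n,\qquad f_n=f_n^0L_n,\qquad f^0_n=\frac{n(n+1)^{-\beta}}{w_1}.
\end{equation}
The letters $c$ and $C$ denote positive constants whose values may change.

\section{The Gibbs measures}

For a finite word $x$ let $[x]$ be the set of words beginning with $x$. The masses of these sets determine a measure on $\Omega$. Define $[x]_A$ in the same way, except that at the positions where $x_i=\infty$ any letter greater than $A$ is allowed. The sets $[x]_A$ are open and closed, and they decrease to $[x]$ as $A\to\infty$.

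\stat{Lemma 1}{If $\mu$ is a limit point of $\nu_N$, there is a function $H$ such that for every word $x$ of type $(j,k)$
\begin{equation}\label{H}
\mu[x]=f(x)H(j,k).
\end{equation}}

\pf With $u_n=0$ for $n<0$ we have
\begin{equation}\label{cyl}
\nu_N[x]_A=\frac{f(x)}{u_N}\sum_{n_1,\ldots,n_j>A}f_{n_1}\cdots f_{n_j}\,u_{N-k-n_1-\cdots-n_j}.
\end{equation}
The factor multiplying $f(x)$ depends on $x$ only through its type. Let $N\to\infty$ along the subsequence and then $A\to\infty$. \epf

Let $\G$ be the set of probability measures of the form
\begin{equation}\label{mix}
\sum_{j\geq1}\sum_{k\in S}\alpha_{j,k}\,\mu_{j,k}+\int_{[0,1]}\lambda_s\,d\varrho(s),
\end{equation}
where $\alpha_{j,k}\geq0$ and $\varrho$ is a positive measure. The treatment of infinite words in the next proof follows the theory of exchangeability with a sufficient statistic, see \cite{ressel}.

\stat{Theorem 1}{For arbitrary weights with $q\leq1$, every limit point of $\nu_N$ belongs to $\G$.}

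\pf Let $\mu$ be a limit point. By (\ref{H}), a word $x$ of type $(j,k)$ has mass
\begin{equation}\label{atom}
\mu(\{x\})=f(x)\Big(H(j,k)-H(j+1,k)-\sum_nf_nH(j,k+n)\Big).
\end{equation}
The restriction of $\mu$ to finite words is therefore a combination of the $\mu_{j,k}$. There is no term with $j=0$, since a word of type $(0,k)$ is an isolated point with $\nu_N$-mass zero for $N>k$.

Each $\mu_{j,k}$ satisfies an identity of the form (\ref{H}). By subtraction so does the restriction $\mu'$ of $\mu$ to infinite words. In particular $\mu'$ is exchangeable. De Finetti's theorem gives $\mu'[x]=\int\xi(x)\,d\varrho(\xi)$, where $\xi$ runs over distributions on the letters and $\xi(x)=\prod_i\xi_{x_i}$. If $x$ and $y$ have positive weight and the same type, then the concatenations $xx$, $xy$ and $yy$ have a common type. Hence
\[
\int\left(\frac{\xi(x)}{f(x)}-\frac{\xi(y)}{f(y)}\right)^2d\varrho(\xi)=0 .
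\]
Let $x$ consist of $l$ copies of $n$ and $y$ of $n$ copies of $l$. We find that almost everywhere $(\xi_n/f_n)^l=(\xi_l/f_l)^n$ whenever $f_nf_l>0$. Also $\xi_n=0$ if $f_n=0$. Thus $\xi_n=f_ns^n$ for some $s\geq0$, and $s\leq1$ because $F$ has radius of convergence $1$. \epf

We next show that no element of $\G$ can be left out. Let $R_{j,K}(M)$ be the total weight of the words of type $(j,M)$ whose finite letters are all smaller than $M-K$.

\stat{Lemma 2}{Suppose that for all $j,K\geq0$ and all positive rationals $c_0,\ldots,c_K$ there are integers $M\to\infty$ and numbers $t_M>0$ such that $f_{M-k}/t_M\to c_k$ for $0\leq k\leq K$ and $R_{j,K}(M)/t_M\to0$. Then every element of $\G$ is a limit point of $\nu_N$.}

\pf For $M>2K$, a word of type $(j,M)$ not counted in $R_{j,K}(M)$ has a unique letter $M-k$ with $k\leq K$. Replacing this letter by $\infty$ gives a word of type $(j+1,k)$, and each such word arises $j+1$ times. Therefore
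\[
m_{j,M}/t_M\longrightarrow(j+1)\sum_{k\leq K}c_k\,m_{j+1,k}.
\]
Let ${\cal C}_j$ be the closed convex hull of $\{\mu_{j,k}:k\in S\}$. After normalization, the measures on the right are dense in ${\cal C}_{j+1}$. The case $j=0$ shows that all elements of ${\cal C}_1$ are limit points. The other cases show that ${\cal C}_{j+1}\subset{\cal C}_j$, so ${\cal C}_1$ contains every $\mu_{j,k}$ with $j\geq1$.

If $s<1$, a $\lambda_s$-word stopped just before its $(j+1)$-st infinite letter has law $(1-F(s))^{j+1}\sum_ks^km_{j,k}\in{\cal C}_j$. Letting $j\to\infty$ gives $\lambda_s\in{\cal C}_1$, and letting $s\to1$ gives $\lambda_1\in{\cal C}_1$. Hence $\G\subset{\cal C}_1$. \epf

\stat{Theorem 2}{(a) For every $q\in(0,1]$ there are weights for which the set of limit points of $\nu_N$ equals $\G$.

(b) Let $w_n=n^{-\beta}\eta_n$ for $n\geq2$, where $\beta>2$ and the $\eta_n$ are independent copies of a positive random variable with finite mean whose support contains a half-line. Almost surely, for every $w_1>w_c$, the set of limit points of $\nu_N$ equals $\G$.}

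\pf (a) In Lemma 2 we may assume $\sum_kc_k=1$. List these data as $(j_i,K_i,c^i)$, $i\geq1$, with each occurring infinitely often. Put $f_1=q/2$ and $f_{M_i-k}=q2^{-i-1}c^i_k$ for $0\leq k\leq K_i$, and let all other $f_n$ vanish. We choose the $M_i$ recursively, with $M_0=1$ and $M_i-K_i>M_{i-1}$. The weights defined before step $i$ have sum less than $1$, so the words formed from them and $j_i$ infinite letters have finite total weight. We can therefore take $M_i$ so large that $R_{j_i,K_i}(M_i)\leq4^{-i}$ and $f_{M_i}^{1/M_i}\geq1-1/i$. Now take $w_1=1$, $w_{n+1}=f_n/n$, and apply Lemma 2.

(b) By the law of large numbers, almost surely $g$ has radius $1$, $w_c<\infty$ and $\sum_{n\geq X}f_n\leq CX^{1-a}$ for all $X>0$. If $q<1$, summing over the number $p$ of finite letters gives
\[
\sum_{M\geq X}R_{j,K}(M)\leq\sum_{p\geq1}\binom{p+j}{j}p\,q^{p-1}\sum_{n\geq X/p}f_n\leq CX^{1-a}.
\]
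Hence there is an integer $D$ such that $R_{j,K}(M)\leq DM^{-a}$ for infinitely many $M$.

Fix $j$, $K$, $D$, a rational $w_1$, and an open box $U\subset\mathbb R^{K+1}$ with rational corners and positive probability. In the notation (\ref{L}), $R_{j,K}(M)$ depends only on the $L_n$ with $n<M-K$. Apply L\'evy's conditional Borel--Cantelli lemma in each residue class modulo $K+1$. It shows that almost surely, if $R_{j,K}(M)\leq DM^{-a}$ for infinitely many $M$, then $(L_M,\ldots,L_{M-K})\in U$ for infinitely many of these $M$. This holds simultaneously for the countably many choices made. Since $R_{j,K}(M)$ decreases with $w_1$, the rational values suffice to treat every $w_1>w_c$. Take unit boxes centred at $T(c_0,\ldots,c_K)$ with $T\to\infty$, and apply Lemma 2 with $t_M=Tf_M^0$. \epf

Part (b) is an instance of chaotic size dependence in the sense of \cite{NS}.

\section{The critical line}

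By Theorem 2(a), the full sequence $\nu_N$ need not converge when $q=1$. The exceptional volumes are, however, always rare. Convergence in density for renewal sequences goes back to Garsia and Lamperti \cite{GL}, who assumed regular variation; see also \cite{aaronson}.

\stat{Theorem 3}{For arbitrary weights with $q=1$, the measures $\nu_N$ converge in density to $\lambda_1$. The limit has an infinite spine whose orders are finite and independent, with distribution $(n-1)w_n/w_c$.}

\pf Let $\chi(t)=t-1-\log t\geq0$. The renewal equation gives $\sum_{n\leq A}f_nu_{N-n}/u_N\leq1$. For fixed $n$, the Ces\`aro means of $\log(u_{N-n}/u_N)$ tend to zero, by telescoping and (\ref{fekete}). Starting the sum at a sufficiently large $N_0$, we obtain
\[
\limsup_{M\to\infty}\frac1M\sum_{N=N_0}^M\sum_{n\leq A}f_n\,\chi\Big(\frac{u_{N-n}}{u_N}\Big)\leq1-\sum_{n\leq A}f_n .
\]
The right side tends to zero as $A\to\infty$. Thus $u_{N-n}/u_N\to1$ in density whenever $f_n>0$. By taking products, the same holds for all $n\in S$. Along a common set of density one we then have $\nu_N[x]\to f(x)$ for every word $x$ without infinite letters. For words of each given length these limits sum to $1$, so $\lambda_1$ is the only limit point along that set. \epf

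\section{The subcritical phase}

In this section $q<1$. We begin with a uniform version of the usual estimate for a single large summand, cf.\ \cite[Lemma 2]{JS}.

\stat{Lemma 3}{Fix $\beta$, $w_1$, $r\geq0$, $T\geq1$ and $q_*<1$. There are numbers $\epsilon_N\to0$ such that, whenever $q\leq q_*$ and $L_n\leq T$ for $n\leq N$,
\begin{equation}\label{onejump}
\Big\|\frac{m_{r,N}}{f_N^0}-(r+1)\sum_{k\leq\sqrt N}L_{N-k}\,m_{r+1,k}\Big\|\leq\epsilon_N .
\end{equation}}

\pf Consider a word of type $(r,N)$ with $p$ finite letters, all smaller than $N-\sqrt N$. The largest is at least $N/p$ and is determined by the others, one of which exceeds $\sqrt N/p$. These words have total weight at most
\begin{equation}\label{rest}
CT^2\sum_{p\geq2}\binom{p+r}{r}p^2q_*^{p-2}\Big(\frac Np\Big)^{-a}\Big(\frac{\sqrt N}p\Big)^{1-a}\leq CT^2N^{(1-a)/2}f_N^0 .
\end{equation}
For $N>4$ every other word has a unique letter $N-k$ with $k\leq\sqrt N$. Replacing it by $\infty$ moves the word by at most $2/N$, and produces each word of type $(r+1,k)$ exactly $r+1$ times. Finally, $f^0_{N-k}/f^0_N\to1$ uniformly for $k\leq\sqrt N$, and $\sum_k\|m_{r+1,k}\|\leq(1-q_*)^{-r-2}$. \epf

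We can now state the main result.

\stat{Theorem 4}{(a) For arbitrary weights with $q<1$, if $\nu_N$ converges in density then the limit is $\gamma_\pi$ for some $\pi$. If $w_{n+1}/w_n\to1$, then every limit point of $\nu_N$ has this form.

(b) Let $\pi$ be any probability distribution on $\{1,2,\ldots,\infty\}$. Let $\beta>2$, $w_1>\sum_{n\geq2}(n-1)n^{-\beta}$, and let $\omega_n\geq1$ tend to infinity. There are subcritical weights with this value of $w_1$ such that
\[
n^{-\beta}\leq w_n\leq\omega_nn^{-\beta}\quad(n\geq2),\qquad \frac{w_{n+1}}{w_n}\to1,
\]
and $\nu_N$ converges in density to $\gamma_\pi$.}

\pf Part (b) is proved in the appendix. For (a), we first show that in both cases the function $H$ of Lemma 1 does not depend on $k\in S$.

Suppose $\nu_N\to\mu$ along a set ${\cal N}$ of density one. If $y$ has type $(0,k)$, then $\nu_N[yx]_A=\nu_N[y]\,\nu_{N-k}[x]_A$. Since ${\cal N}\cap({\cal N}+k)$ is infinite, it follows that
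\[
H(j,k+l)=H(0,k)H(j,l),\qquad k,l\in S .
\]
In particular $H(0,k)=s^k$ for some $s\geq0$, and $F(s)\leq1$ forces $s\leq1$. Fix $k\in S$ with $k>0$. The ratios $u_{ik}/u_{(i-1)k}$ are all at least $u_k>0$, and they converge in density to $s^{-k}\in[1,\infty]$. If $s<1$, their product $u_{ik}$ tends to infinity, which is impossible. So $s=1$ and $H(j,k)=H(j,0)$.

Suppose instead that $w_{n+1}/w_n\to1$, and let $\mu$ be any limit point. For $j\geq1$, replacing $f_{n_1}$ by $f_{n_1+k}$ in (\ref{cyl}) changes the sum by a factor which tends to $1$ as $A\to\infty$, uniformly in $N$. The new sum lies between the sums for type $(j,0)$ with thresholds $A+k$ and $A$. Hence $H(j,k)=H(j,0)$. By Theorem 1, $\mu$-almost every word has an infinite letter. Decomposing at the first one gives $H(0,k)=\sum_lu_lH(1,k+l)$, which is also independent of $k$.

We may now write $H(j,k)=(1-q)^jh_j$. By (\ref{atom}), a word of type $(j,k)$ has mass $f(x)(1-q)^{j+1}(h_j-h_{j+1})$. Thus $h_j$ is nonincreasing and $h_1=h_0=1$. Put $\pi_j=h_j-h_{j+1}$ and $\pi_\infty=\lim h_j$. Then $\gamma_\pi[x]=f(x)(1-q)^jh_j=\mu[x]$ for all $x$. \epf

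The next theorem shows that $\omega_n$ must be unbounded in part (b), and that monotone weights form an intermediate class.

\stat{Theorem 5}{Let $q<1$ and $\beta>2$.

(a) If $cn^{-\beta}\leq w_n\leq Cn^{-\beta}$, then under every limit point the spine is finite and exactly one vertex is infinite.

(b) If $w_n=n^{-\beta+o(1)}$ is nonincreasing for $n\geq2$, then under every limit point the spine is finite and at most two vertices are infinite. For some such weights there is a limit point with exactly two infinite vertices almost surely.}

\pf (a) We have $u_N\geq cf_N^0$. By Lemma 3 with $r=0$, every limit point is bounded above by a multiple of $\Gamma_1$.

(b) Fix $0<\delta<\min(1,a-1)$, so that $cn^{-a-\delta/2}\leq f_n\leq Cn^{-a+\delta/2}$ and $\sum_nn^\delta f_n<\infty$. We claim that for all $n,z\geq1$
\begin{equation}\label{mono}
\sum_{2z\leq t\leq2n/3}f_{t-z}f_{n-t}\leq Cz^\delta\sum_{1\leq t\leq5n/6}f_tf_{n-t}.
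\end{equation}
For $t\leq5n/6$ the factor $f_{n-t}$ is comparable to $nw_{n-t+1}$. This is nondecreasing in $t$, and is therefore a nonnegative combination of indicators of sets $\{t\geq t_0\}$. It suffices to prove (\ref{mono}) with such an indicator in place of $f_{n-t}$, where $1\leq t_0\leq2n/3$. The terms on the left with $t-z\geq t_0$ also occur on the right. There are at most $z$ other terms. They exist only if $z<t_0$, and they have $t-z\geq t_0/2$, so their sum is at most $Czt_0^{-a+\delta/2}$. The terms on the right with $t_0\leq t\leq5t_0/4$ sum to at least $ct_0^{1-a-\delta/2}$. The ratio is at most $Czt_0^{\delta-1}\leq Cz^\delta$, which proves the claim.

Write three letters with sum $n$ in increasing order as $z,t-z,n-t$. By (\ref{mono}), the triples of letters greater than $A$ with sum $n$ have weight at most $C(f*f)_n\sum_{z>A}z^\delta f_z$, where $*$ denotes convolution. Since $(f*f*u)_N\leq u_N$,
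\[
\nu_N[\infty\infty\infty]_A\leq C\sum_{z>A}z^\delta f_z .
\]
Every limit point thus gives mass zero to $[\infty\infty\infty]$. This excludes from (\ref{mix}) all $\lambda_s$ and all $\mu_{j,k}$ with $j\geq3$.

For the example, take $w_1>\sum_{n\geq2}(n-1)n^{-\beta}$. Let $w_n=M_i^{-\beta}$ for $M_i\leq n\leq iM_i$, $i\geq2$, and $w_n=n^{-\beta}$ for all other $n\geq2$. If $M_i$ grows fast enough, the hypotheses hold. Moreover, for each fixed $l$, Lemma 3 then gives $m_{0,N}/(i^\beta f_N^0)\to\sum_{k\geq l}m_{1,k}$ along $N=iM_i-1+l$. The normalizations of these measures are limit points of $\nu_N$, and so is any limit point $\mu$ of them as $l\to\infty$. A word of type $(1,k)$ has a neighbourhood containing no other word with exactly one infinite letter. It therefore has $\mu$-mass zero, and $\mu$ is carried by words with two infinite letters. \epf

There are also explicit weights for which several vertices share the volume.

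\stat{Theorem 6}{Let $j\geq2$, $\beta>j+2$ and $w_1>w_c$. For $n\geq1$ let $w_{n+1}=n^{-\beta}$ if all digits of $n$ in base $j+1$ are $0$ or $1$, and $w_{n+1}=0$ otherwise. For every $\epsilon>0$ there is a $K$ with the following property. For all $N$ outside a set of upper density at most $\epsilon$, with $\nu_N$-probability at least $1-\epsilon$, there are $j$ letters greater than $N/K$ and the other letters sum to at most $K$.}

\pf Put $b=j+1$. The integers with no digit $j$ among their $t$ leading digits have upper density at most $2b(j/b)^t$. Fix $t$ so that this is at most $\epsilon$, and let $N$ have a digit $j$ in a place $b^i>Nb^{-t}$.

No carries occur when at most $j$ allowed letters are added. A sum $y\leq N$ of fewer than $j$ letters has all digits at most $j-1$, so its residue modulo $b^{i+1}$ is less than $(j-1/j)b^i$. Hence $N-y>b^i/j$. In a word of positive weight with $p$ letters and sum $N$ we therefore have $p\geq j$, and the $j$ largest letters exceed $N/(jb^tp)$.

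The number of ordered representations of $n$ as a sum of $j$ nonnegative integers with digits $0$ and $1$ is $r(n)=\prod_d\binom jd$, where $d$ runs over the digits of $n$. For $n=N$ no summand vanishes, so $u_N\geq cN^{-ja}r(N)$.

Now subtract $z$ from $N$, where $b^{l-1}\leq z<b^l$. The last $l$ digits change $r$ by a factor at most $2^{jl}\leq(bz)^j$. A borrow from the higher digits turns some zeros into $j$, which has no effect on $r$, and lowers one digit by $1$, which gives a factor at most $j$. Thus $r(N-z)\leq C(1+z)^jr(N)$.

The probability of having $p$ letters, with those other than the $j$ largest summing to $z$, is consequently at most
\[
\frac{C}{u_N}\binom pj\Big(\frac pN\Big)^{ja}r(N-z)f_z^{*(p-j)}\leq Cp^{j+ja}(1+z)^jf_z^{*(p-j)} .
\]
This is summable over $p$ and $z$, because $q<1$ and $\sum_nn^jf_n<\infty$. So $p$ and $z$ are tight, uniformly in the $N$ considered, and the theorem follows. \epf

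We finish with the spectral dimension. Let $\bar p(t)$ be the $\gamma_\pi$-average of the probability that a simple random walk started at the root is at the root after $2t$ steps. As in \cite{JS}, a walk which reaches an infinite vertex never returns. Define
\[
d_s=-2\lim_{t\to\infty}\frac{\log\bar p(t)}{\log t},\qquad \bar w(t)=\sum_{n>t}w_n .
\]

\stat{Theorem 7}{For arbitrary weights with $q<1$, every $\pi$ and all integers $t,A\geq1$,
\begin{equation}\label{ret}
c\,\bar w(t)\leq\bar p(t)\leq C\bar w(A)+Ce^{-c(t/A)^{1/3}} .
\end{equation}
Hence $d_s$ exists in $[0,\infty]$ if and only if $-\log\bar w(t)/\log t$ has a limit, and $d_s$ is then twice that limit.}

\pf Up to and including the first infinite letter, the word is distributed as under $\lambda_1$. With probability $f_{n-1}(1-q)$ we have $\sigma(s_1)=n$ and $\sigma(s_2)=\infty$. The return probability is then $n^{-1}(1-1/n)^{t-1}$. Summing over $n>t$ gives the lower bound.

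For the upper bound, let $v=s_R$ be the first spine vertex of order greater than $A$. Then $R>r$ has probability at most $q^r$, and $\sigma(v)=n<\infty$ has probability at most $f_{n-1}/(1-q)$. By reversibility, a walk started at $v$ is at the root at any given time with probability at most $1/\sigma(v)$. Walks which visit $v$ therefore contribute at most $C\bar w(A)$.

Before reaching $v$, the walk stays in a tree with at most $RA$ edges whose vertices are within distance $R$ of $v$. The commute time identity bounds the mean hitting time of $v$ from any of them by $2R^2A$. By Markov's inequality and the Markov property, the walk avoids $v$ for $2t$ steps with probability at most $2^{-\lfloor t/(2R^2A)\rfloor}$. Splitting at $R=\lceil(t/A)^{1/3}\rceil$ proves (\ref{ret}). The last assertion follows on taking $A=t^{1-\epsilon+o(1)}$ and letting $\epsilon\to0$. \epf

For $w_n=n^{-\beta+o(1)}$ this gives $d_s=2(\beta-1)$. That value was obtained in \cite{JS} for the exact power law, from the singularity of a generating function.

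\section{Discussion}

The exceptional set of volumes in Theorem 4(b) cannot be removed unless $\pi=\delta_1$. This follows from a theorem of Denisov, Foss and Korshunov \cite[Theorem 2]{DFK}. It states that if $X_i\geq0$ are independent and identically distributed with no exponential moment, and $\tau$ is an independent counting variable with an exponential moment, then
\[
\liminf_{x\to\infty}\frac{P(X_1+\cdots+X_\tau>x)}{P(X_1>x)}=E\tau .
\]
For geometric $\tau$ it implies $\liminf u_N/f_N\leq(1-q)^{-2}$. If the whole sequence $\nu_N$ converges to $\gamma_\pi$, the probability $f_N/u_N$ of a one-letter word tends to $\pi_1(1-q)^2$, so $\pi_1=1$.

An infinite vertex in the limit need not carry a positive fraction of the volume. When $w_n=n^{-\beta+o(1)}$, the estimate (\ref{rest}) shows that one vertex carries almost all the edges, and the other large orders diverge more slowly. Theorem 6 shows that several macroscopic vertices are possible for other weights.

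We have determined which measures can be limit points and which can be limits in density. We have not determined which closed subsets of $\G$ arise as the full set of limit points of a single weight sequence. It would also be interesting to know whether Theorem 4 has an analogue for the largest vertices of simply generated trees.

\section*{Appendix A - Weights with a prescribed limit}

We prove Theorem 4(b). The construction rests on Lemma 3. If $L$ has high periodic peaks, the largest letter prefers to sit on a peak, which fixes the residue of the sum of the other letters. By raising $L$ on one short interval, we force that sum into the interval. There we can repeat the device with a much shorter period. Each repetition adds one large letter.

Fix $q_*$ with $\sum_nf_n^0<q_*<1$. Call $L$ {\it admissible} if it is bounded, $1\leq L_n\leq\omega_{n+1}$ and $q<q_*$. Measures formed with sequences $L'$ or $\tilde L$ carry a prime or a tilde. We use the two distances
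\[
|L-L'|_1=\sum_nf_n^0|L_n-L_n'|,\qquad \Delta(L,L')=|L-L'|_1+\sup_M\frac1M\sum_{N=1}^M\|\nu_N-\nu_N'\| .
\]
If $q,q'\leq q_*$, then
\begin{equation}\label{cont}
\sum_k\|m_{r,k}-m_{r,k}'\|\leq C_r|L-L'|_1,\qquad\|\gamma_\pi-\gamma'_\pi\|\leq2|L-L'|_1 .
\end{equation}
The first bound follows by changing one factor of $f(x)$ at a time, with $C_r=\sum_p\binom{p+r}rpq_*^{p-1}$. For the second, couple $\lambda_1$ and $\lambda_1'$ so that each letter differs with probability at most $|L-L'|_1$. The $i$-th letters of the stopped words then differ with probability at most $i|L-L'|_1$, and $\sum_ii2^{-i}=2$.

A {\it $\theta$-profile} is a positive periodic sequence $P$ on $\mathbb Z$ with $|\log(P_{n+1}/P_n)|\leq\theta$. For any periodic $P$ put
\[
\Psi_r(P,y)=\sum_{k\geq0}P_{y-k}\,m_{r,k}.
\]
Let $L$ be admissible, $P$ a $\theta$-profile, and $T\min P\geq\sup L$. Let $B$ be a finite or infinite interval with left endpoint $n_0$. To {\it insert} $TP$ on $B$ means to pass to
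\[
L_n'=\max\big\{L_n,\;TP_ne^{-\theta\,{\rm dist}(n,B)}\big\}.
\]
Then $L'=TP$ on $B$, and $L'=L$ at distance greater than $\theta^{-1}\log(T\max P)$ from $B$. Moreover
\begin{equation}\label{lip}
|\log(L'_{n+1}/L'_n)|\leq\max\big\{|\log(L_{n+1}/L_n)|,\,2\theta\big\}.
\end{equation}
Keep $L,P,T$ fixed and let $n_0\to\infty$. Then $|L-L'|_1\to0$ and $L'$ is eventually admissible. Lemma 3 and (\ref{cont}) give, in norm and uniformly in $N$ and in the length of $B$,
\begin{align}
m'_{r,N}/f_N^0&=(r+1)T\,\Psi_{r+1}(P,N)+o(1)&&\text{if }[N-\sqrt N,N]\subset B,\label{in}\\
m'_{r,N}/f_N^0&=m_{r,N}/f^0_N+o(1)&&\text{if $L'=L$ on }[N-\sqrt N,N].\label{out}
\end{align}
In (\ref{out}) there is no error at all if $N$ lies below the first modified index. Since $u_N\geq f_N^0$, the condition in (\ref{out}) also implies $\|\nu_N'-\nu_N\|=o(1)$.

\stat{Lemma A1}{Let $L$ be admissible, $r,J\geq0$, and $c_0,\ldots,c_J,\epsilon,\theta>0$. Finitely many insertions of $\theta$-profiles produce an admissible $L'$ with $\Delta(L,L')\leq\epsilon$ and the following property. There is a $\theta$-profile $P$ such that a fraction at least $1-\epsilon$ of the $y$ in a period satisfy
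\begin{equation}\label{good}
\Big\|\Psi'_r(P,y+n)-\sum_{j=0}^Jc_j\Gamma'_{r+j}\Big\|\leq\epsilon(1+|n|)^\beta\quad\text{for all }n\in\mathbb Z .
\end{equation}}

\pf We use induction on $J$, for all $r$ at once. For $J=0$ take $L'=L$ and $P\equiv c_0$.

Let $J\geq1$ and let $\delta>0$ be small. Apply the induction hypothesis to $r+1$ and $c_1,\ldots,c_J$, with $\delta$ in place of $\epsilon$. This gives $\tilde L$ and $\tilde P$. Put
\[
\tilde e(y)=\Big\|\tilde\Psi_{r+1}(\tilde P,y)-\sum_{j=1}^Jc_j\tilde\Gamma_{r+j}\Big\|,\qquad C_*=\sum_{j=1}^Jc_j(1-q_*)^{-r-j-1}.
\]
We choose an integer $D\geq1/\delta$, then a large $T$, and finally let an integer $W$ tend to infinity. Obtain $L'$ from $\tilde L$ by inserting $T\tilde P$ on $[DW,(D+1)W]$. Equation (\ref{out}) applies outside an interval of length $W+O(\sqrt W)$ starting at $DW-O(1)$. Therefore
\begin{equation}\label{Delta}
\Delta(L,L')\leq\delta+2/D+o(1)\leq3\delta+o(1).
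\end{equation}

Let $h=1/((r+1)Tf^0_{DW})$. Put $Q_n=c_0+h$ if $W$ divides $n$, and $Q_n=c_0$ otherwise. For $0\leq y<W$,
\[
\Psi_r'(Q,y)=c_0\Gamma_r'+h\sum_{i\geq0}m'_{r,y+iW}.
\]
Suppose $\delta W\leq y\leq(1-\delta)W$. For large $W$, (\ref{out}) applies to every term with $i\neq D$. By Lemma 3, $\|\tilde m_{r,N}\|\leq Cf_N^0$ with $C$ independent of $T$. The terms with $i\neq D$ thus have total norm at most
\[
CT^{-1}D^a\sum_{i\geq0}(i+\delta)^{-a},
\]
and we choose $T$ so that this is at most $\delta$. By (\ref{in}), the term $i=D$ equals
\[
\frac{f^0_{y+DW}}{f^0_{DW}}\,\tilde\Psi_{r+1}(\tilde P,y+DW)+o(1),
\]
where the prefactor differs from $1$ by at most $a\delta+o(1)$. Write $e(y)=\|\Psi_r'(Q,y)-\sum_{j=0}^Jc_j\Gamma'_{r+j}\|$. Using (\ref{cont}), we conclude that for large $W$
\begin{equation}\label{e}
e(y)\leq2\tilde e(y+DW)+(aC_*+2)\delta,\qquad\delta W\leq y\leq(1-\delta)W .
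\end{equation}
For all $y\in\mathbb Z$ we also have the crude bound $e(y)=O(h)=O(W^a)$.

Now let $2\delta W\leq y\leq(1-2\delta)W$, and suppose that $\tilde e(y+DW+n)\leq\delta(1+|n|)^\beta$ for all $n$. By the induction hypothesis, such $y$ make up a fraction at least $1-5\delta-o(1)$ of $[0,W)$. For large $W$ they satisfy
\[
e(y+n)\leq(aC_*+4)\,\delta\,(1+|n|)^\beta\quad\text{for all }n .
\]
For $|n|\leq\delta W$ this follows from (\ref{e}). For $|n|>\delta W$ it follows from the crude bound, since $\beta>a$.

Finally let $P=\kappa*Q$, where $\kappa$ is the probability distribution on $\mathbb Z$ proportional to $e^{-\theta|l|}$. Then $P$ is a $\theta$-profile of period $W$, and $\Psi'_r(P,y)=\sum_l\kappa_l\Psi_r'(Q,y-l)$. For the same $y$, (\ref{good}) therefore holds with $\epsilon$ replaced by $(aC_*+4)\delta\sum_l\kappa_l(1+|l|)^\beta$. Neither $C_*$ nor $\kappa$ depends on $\delta$. In view of (\ref{Delta}), a sufficiently small $\delta$ completes the induction. \epf

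We now fix $\pi$ and measure the distance from the desired limit by
\[
E_M(L)=\frac1M\sum_{N=1}^M\|\nu_N-\gamma_\pi\|,\qquad E_M^*=\sup_{M'\geq M}E_{M'},\qquad E^*_\infty=\lim_{M\to\infty}E_M^* .
\]
The next lemma makes this distance small at large volumes, while barely increasing it at any volume.

\stat{Lemma A2}{Let $L$ be admissible and $\epsilon>0$. Finitely many insertions of $\epsilon$-profiles produce an admissible $L'$, eventually equal to an $\epsilon$-profile, such that
\[
|L-L'|_1\leq\epsilon,\qquad E_\infty^*(L')\leq\epsilon,\qquad E^*_M(L')\leq E_M^*(L)+\epsilon\quad\text{for all }M .
\]}

\pf Let $\delta=\epsilon/9$. Since $\|\gamma_j-\gamma_\infty\|\leq2^{-j}$, there is a distribution $\hat\pi$ with positive masses on some set $\{1,\ldots,J+1\}$ such that $\|\gamma_{\hat\pi}-\gamma_\pi\|\leq\delta$. Apply Lemma A1 with $r=1$, $\theta=\epsilon$, $c_j=\hat\pi_{j+1}(1-q)^{j+2}$ and a sufficiently small tolerance. By (\ref{cont}) we obtain $\tilde L$ and $P$ such that $\Delta(L,\tilde L)\leq\delta$ and
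\begin{equation}\label{target}
\|\tilde\Psi_1(P,y)-\tilde\gamma_\pi\|\leq2\delta
\end{equation}
for a fraction at least $1-\delta$ of the $y$ in a period. Also $E_M(\tilde L)\leq E_M(L)+2\delta$ for all $M$.

Obtain $L'$ from $\tilde L$ by inserting a suitable multiple $TP$ on $[n_0,\infty)$, and let $n_0\to\infty$. We have $L'=\tilde L$ up to some $M_0=n_0-O(1)$. Uniformly for $M\leq M_0$, therefore,
\[
E_M(L')\leq E_M(L)+2\delta+o(1).
\]
If $N\geq n_0+2\sqrt{n_0}$ and $y=N$ satisfies (\ref{target}), then (\ref{in}) gives $\|m_{0,N}'/(Tf_N^0)-\gamma_\pi'\|\leq2\delta+o(1)$. Normalizing at most doubles this distance, so $\|\nu_N'-\gamma_\pi'\|\leq4\delta+o(1)$. There are at most $\delta M+O(\sqrt{n_0})$ other $N$ in $(M_0,M]$, and each contributes at most $2$. Hence, uniformly for $M>M_0$,
\[
E_M(L')\leq\frac{M_0}M\,E_{M_0}(\tilde L)+6\delta+o(1)\leq E_\infty^*(L)+8\delta+o(1).
\]
The first of these inequalities also gives $E^*_\infty(L')\leq6\delta+o(1)$. All three assertions hold once $n_0$ is large. \epf

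\noindent{\it Proof of Theorem 4(b).} Start from $L^0\equiv1$, and obtain $L^i$ from $L^{i-1}$ by Lemma A2 with $\epsilon=2^{-i}$. The sequences $L^i$ converge pointwise and in $|\cdot|_1$ to a sequence $L$ with $1\leq L_n\leq\omega_{n+1}$ and $q\leq q_*<1$.

By (\ref{lip}), for every $i$ we have $|\log(L_{n+1}/L_n)|\leq2^{-i}$ for all large $n$. Thus $w_{n+1}/w_n\to1$, and the weights are subcritical. For fixed $M$ and $i$,
\[
E_M(L)=\lim_{l\to\infty}E_M(L^l)\leq E_M^*(L^i)+2^{-i}.
\]
It follows that $E^*_\infty(L)\leq2^{1-i}$ for every $i$. So $E_M(L)\to0$, which means that $\nu_N$ converges in density to $\gamma_\pi$. \epf

\end{document}
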